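\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A Weight-Free Proof for the Quasi-Periodic gBBM Problem]{A Weight-Free Proof of Existence and Uniqueness for the Generalized Benjamin-Bona-Mahony Equation with Quasi-Periodic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorems of Damanik, Li, and Xu on classical spatially quasi-periodic solutions of the generalized Benjamin-Bona-Mahony (gBBM) equation, including their explicit times of existence. No decay of Fourier coefficients is propagated, either by combinatorial trees or by weighted norms. One contraction in unweighted $\ell^1$ produces a continuous solution, and the Green function of $1-\partial_x^2$ shows both that it is classical and that it is the only bounded one. The argument applies to all $C^2$ data with summable Fourier coefficients.
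\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The equation
\begin{align}\label{gbbm}
u_t-u_{xxt}+u_x+u^{p-1}u_x=0,\qquad 2\le p\in\mathbb N,
\end{align}
is known as the generalized Benjamin-Bona-Mahony (gBBM) equation. Its case $p=2$ was put forward in \cite{BBM72} as an alternative to the Korteweg-de Vries (KdV) model of long waves.

For data that neither decay nor repeat periodically, Damanik and Goldstein \cite{DG16} solved KdV by expanding the Picard iterates over trees. Damanik, Li, and Xu \cite{DLX} carried this method over to gBBM and obtained Theorems A and B below. Wan, Wu, and Zhang \cite{WWZ} have since applied it to the improved Boussinesq equation. The shortest earlier treatment of gBBM that we know is due to Papenburg \cite[Section 4]{P}, who dispenses with the trees by viewing \eqref{gbbm} as an ODE in a weighted Wiener algebra. Before that, Oh \cite{O15} had used the Wiener algebra for the nonlinear Schr\"odinger equation with almost periodic data. The purpose of this paper is to prove Theorems A and B with neither trees nor weights.

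Fix $\omega\in\R^\nu$ with rationally independent entries. For $n\in\Z^\nu$ write $\langle n\rangle=\sum_j n_j\omega_j$ and $|n|=\sum_j|n_j|$. The initial condition is
\begin{align}\label{data}
u(0,x)=u_0(x)=\sum_{n\in\Z^\nu}c(n)e^{\ii\langle n\rangle x},\qquad c(n)\in\mathbb C.
\end{align}
By a \emph{classical solution} on $[0,T]$ we mean a bounded function $u:[0,T]\times\R\to\mathbb C$ with continuous derivatives $\partial_t^j\partial_x^ku$, $0\le j\le1$, $0\le k\le2$, that satisfies \eqref{gbbm}--\eqref{data} pointwise. The derivatives need not be bounded. We call $u$ \emph{spatially quasi-periodic} if
\begin{align}\label{qp}
u(t,x)=\sum_{n\in\Z^\nu}\hat u(t,n)e^{\ii\langle n\rangle x},
\end{align}
with absolute and uniform convergence.

\begin{theoa}
Let $\mathcal A>0$ and $0<\rho\le1$, and assume that
\begin{align}\label{exd}
|c(n)|\le\mathcal A^{\frac1{p-1}}e^{-\rho|n|},\qquad n\in\Z^\nu.
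\end{align}
Then \eqref{gbbm}--\eqref{data} has exactly one classical solution on $[0,\mathcal L_p]$, where
\[
\mathcal L_p=\Big(1-\frac1p\Big)^{p-1}\frac{\rho^{(p-1)\nu}}{\mathcal A\,6^{(p-1)\nu}},
\]
and this solution is spatially quasi-periodic.
\end{theoa}

The time in the second theorem involves the Riemann zeta function through
\[
\mathfrak b(s;\nu)=1+\sum_{j=1}^\nu\binom\nu j2^jj^{-s}\zeta(s/j)^j,\qquad s>\nu.
\]

\begin{theob}
Let $A>0$, let $r>4\nu+8$ be sufficiently large, and assume that
\begin{align}\label{pod}
|c(n)|\le A^{\frac1{p-1}}(1+|n|)^{-r},\qquad n\in\Z^\nu.
\end{align}
Then \eqref{gbbm}--\eqref{data} has exactly one classical solution on $[0,\mathcal L_p']$, where
\[
\mathcal L_p'=\Big(1-\frac1p\Big)^{p-1}A^{-1}\,\mathfrak b\Big(\frac r2;\nu\Big)^{-1},
\]
and this solution is spatially quasi-periodic.
\end{theob}

\begin{rema}\label{r.large}
The hypothesis that $r$ be sufficiently large is part of the statement in \cite{DLX}, where it is not quantified and the proof is written out for $p=2$. We show that
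\begin{align}\label{large}
r\ge4\nu+\log_2(p-1)
\end{align}
is enough. For $p\le257$ this already follows from $r>4\nu+8$. Some dependence on $p$ is unavoidable, by Proposition~\ref{p.blow}. If $\mathfrak b^{-1}$ is replaced by $\mathfrak b^{-(p-1)}$ in $\mathcal L_p'$, then \eqref{large} can be dropped for all $p$.
\end{rema}

Both theorems are special cases of a statement in which no rate of decay appears.

\begin{theoc}
Assume that $u_0\in C^2(\R)$ and $\sum_n|c(n)|\le a$, where $a>0$. If
\begin{align}\label{time}
0<T\le\Big(1-\frac1p\Big)^{p-1}a^{-(p-1)},
\end{align}
then \eqref{gbbm}--\eqref{data} has exactly one classical solution on $[0,T]$, and this solution is spatially quasi-periodic.
\end{theoc}

\begin{rema}
(a) The two tools we use are old. The integral equation in Lemma~\ref{l.red}, and the idea of reading off regularity from it, come from \cite{BBM72}. Lemma~\ref{l.fix} is the usual contraction in a Wiener algebra, as in \cite{O15,P}. Placing the supremum in time inside the sum follows \cite{P}, and the factor $p/(p-1)$ in the radius is the constant of the tree estimate in \cite{DLX}.

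\medskip

(b) The simplification lies in how the work is divided between these tools. An argument conducted on the Fourier side, as in \cite{DLX,P}, has to carry decay from the data to the solution in order to differentiate \eqref{qp}. To prove uniqueness it also has to pass from a competing solution to equations for its Fourier coefficients. Lemma~\ref{l.red} replaces both steps. The series \eqref{qp} is never differentiated in $x$, and a competitor is never expanded. The constants simplify as well, since only the plain sum $\sum|c(n)|$ has to be estimated.

\medskip

(c) The conclusion is also stronger. Uniqueness is proved in \cite{DLX} among solutions obeying a Fourier decay bound, and in \cite{P} within the algebra. Here it holds among all bounded classical solutions, quasi-periodic or not. See \cite{Z} for uniqueness results in this spirit for other dispersive equations.

\medskip

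(d) The proofs of Theorems A, B, and C occupy Sections \ref{s.C} and \ref{s.AB}, and are arranged as follows:
\[
\small
\xymatrix@C=5em{
\boxed{\text{contraction in }\ell^1}\ar[r]&\boxed{\text{integral equation on }\R}\ar[d]\ar[dr]&\\
&\boxed{\text{classical solution}}&\boxed{\text{uniqueness}}
}
\]
Section~\ref{s.comp} is not used in them. It recovers the decay of $\hat u(t,n)$ afterwards and gives the example announced in Remark~\ref{r.large}.
\end{rema}

\section{The General Case: Summable Fourier Data}\label{s.C}

Put $F(u)=u+u^p/p$, so that \eqref{gbbm} reads $u_{xxt}=u_t+F(u)_x$.

\subsection{Reduction}

We first turn the PDE into an integral equation. For bounded continuous $f:\R\to\mathbb C$ set
\[
Gf(x)=\frac12\int_\R e^{-|x-y|}f(y)\dd y,\qquad
Kf(x)=\frac12\int_\R\operatorname{sgn}(x-y)e^{-|x-y|}f(y)\dd y.
\]
Splitting the integrals at $y=x$ and differentiating gives $(Gf)'=-Kf$ and
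\begin{align}\label{K1}
(Kf)'=f-Gf,\qquad\text{hence}\qquad (Kf)''=Kf+f'\quad\text{if }f\in C^1.
\end{align}
Direct integration gives
\begin{align}\label{K2}
\sup|Kf|\le\sup|f|,\qquad Ke^{\ii\langle n\rangle x}=\lambda(n)e^{\ii\langle n\rangle x},\quad\text{where }\lambda(n)=\frac{-\ii\langle n\rangle}{1+\langle n\rangle^2}.
\end{align}
On bounded functions of $(t,x)$, the operators $G$ and $K$ act in $x$. They preserve joint continuity by dominated convergence.

\begin{lemm}\label{l.red}
Let $u_0\in C^2(\R)$. A bounded continuous function $u$ on $[0,T]\times\R$ is a classical solution if and only if
\begin{align}\label{ie}
u(t)=u_0+\int_0^tKF(u(\tau))\dd\tau,\qquad 0\le t\le T.
\end{align}
\end{lemm}

\begin{proof}
Assume \eqref{ie}, so that $u_t=v:=KF(u)$. By \eqref{K1}, $v_x$ exists and is continuous, and hence so does $u_x=u_0'+\int_0^tv_x\dd\tau$. By \eqref{K1} again, $v_{xx}=v+F(u)_x$ exists and is continuous. Thus $u_{xx}=u_0''+\int_0^tv_{xx}\dd\tau$, and $u_{xxt}=u_t+F(u)_x$.

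Conversely, let $u$ be a classical solution. Fix $t$, and put $h=u(t)-u_0$ and $f=\int_0^tF(u(\tau))\dd\tau$. Integrating the equation in time gives $h''=h+f'$. By \eqref{K1}, $h-Kf$ is a bounded solution of $y''=y$ on $\R$, so it vanishes. By Fubini's theorem, this is \eqref{ie}.
\end{proof}

\subsection{Convergence of the Picard Sequence}

Let $X=\ell^1(\Z^\nu;C[0,T])$, the Banach space with norm $\|b\|=\sum_n\sup_t|b(t,n)|$. Convolution in $n$ satisfies $\|b*b'\|\le\|b\|\|b'\|$. Writing $b^{*p}$ for the $p$-th convolution power, define
\[
(\Phi b)(t,n)=e^{\lambda(n)t}c(n)+\frac{\lambda(n)}p\int_0^te^{\lambda(n)(t-\tau)}b^{*p}(\tau,n)\dd\tau.
\]
Set $R=\frac{p}{p-1}a$. Then \eqref{time} says exactly that $TR^{p-1}\le1$.

\begin{lemm}\label{l.fix}
Under the hypotheses of Theorem C, the Picard sequence $\Phi^k(0)$ stays in the ball $\|b\|\le R$ and converges in $X$ to a fixed point of $\Phi$.
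\end{lemm}

\begin{proof}
Each $\lambda(n)$ is purely imaginary and $|\lambda(n)|\le\frac12$. So for $\|b\|,\|b'\|\le R$,
\begin{align}
\|\Phi b\|&\le a+\frac T{2p}R^p\le\Big(1-\frac1p\Big)R+\frac R{2p}\le R,\label{ball}\\
\|\Phi b-\Phi b'\|&\le\frac T{2p}\,pR^{p-1}\|b-b'\|\le\frac12\|b-b'\|.\nonumber
\end{align}
The contraction principle finishes the proof.
\end{proof}

\subsection{Proof of Theorem C: Existence}

\begin{proof}
Let $\hat u\in X$ be the fixed point, and put $f=\hat u+\hat u^{*p}/p\in X$. Differentiating $\hat u=\Phi\hat u$ in $t$ for fixed $n$ gives $\partial_t\hat u=\lambda f$, that is,
\begin{align}\label{coef}
\hat u(t,n)=c(n)+\int_0^t\lambda(n)f(\tau,n)\dd\tau.
\end{align}
Define $u$ by \eqref{qp}. Series with coefficients in $X$ converge absolutely and uniformly. Hence $u$ is bounded and continuous, $F(u)=\sum_nf(t,n)e^{\ii\langle n\rangle x}$, and by \eqref{K2}, $KF(u)=\sum_n\lambda(n)f(t,n)e^{\ii\langle n\rangle x}$. Multiplying \eqref{coef} by $e^{\ii\langle n\rangle x}$ and summing therefore yields \eqref{ie}. By Lemma~\ref{l.red}, $u$ is a classical solution.
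\end{proof}

\subsection{Proof of Theorem C: Uniqueness}\label{s.uniq}

This part holds for every $T>0$.

\begin{proof}
Let $u,v$ be classical solutions with $|u|,|v|\le M$. Then $|F(u)-F(v)|\le L|u-v|$ with $L=1+M^{p-1}$. Both satisfy \eqref{ie}, so \eqref{K2} and induction on $k\ge0$ give
\[
|u(t,x)-v(t,x)|\le2M\frac{(Lt)^k}{k!}.
\]
Letting $k\to\infty$ shows that $u=v$.
\end{proof}

\section{Proofs of Theorem A and Theorem B}\label{s.AB}

Under \eqref{exd}, or under \eqref{pod} with $r>\nu+2$, we have $\sum|n|^2|c(n)|<\infty$, so $u_0\in C^2(\R)$. It remains to choose $a$ in Theorem C.

\begin{proof}[Proof of Theorem A]
For $0<\rho\le1$,
\begin{align}\label{geo}
\sum_{n\in\Z^\nu}e^{-\rho|n|}=\Big(1+\frac2{e^\rho-1}\Big)^\nu\le\Big(\frac3\rho\Big)^\nu.
\end{align}
So $a=\mathcal A^{\frac1{p-1}}(6/\rho)^\nu$ is admissible, with a factor $2^\nu$ to spare. For this $a$, the right-hand side of \eqref{time} is $\mathcal L_p$.
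\end{proof}

\begin{proof}[Proof of Theorem B]
Take $a=A^{\frac1{p-1}}H$, where $H=\sum_n(1+|n|)^{-r}$. Theorem C applies up to the time $(1-\frac1p)^{p-1}A^{-1}H^{-(p-1)}$, so we need $H^{p-1}\le\mathfrak b(\frac r2;\nu)$. The term $j=1$ alone shows that $\mathfrak b(\frac r2;\nu)\ge3$. For $n\ne0$ we have
\[
(1+|n|)^{-r}\le2^{2\nu-r}(1+|n|)^{-2\nu}\le2^{2\nu-r}\prod_{j=1}^\nu(1+|n_j|)^{-2}.
\]
Since $\sum_{m\in\Z}(1+|m|)^{-2}<4$, it follows that $H\le1+2^{4\nu-r}$. Under \eqref{large}, therefore,
\[
H^{p-1}\le\Big(1+\frac1{p-1}\Big)^{p-1}<3.
\]
This proves Theorem B. Without \eqref{large} we still have $H<2<\mathfrak b(\frac r2;\nu)$, which gives the last assertion of Remark~\ref{r.large}.
\end{proof}

\section{Two Complements}\label{s.comp}

\subsection{Decay of the Solution}

Decay of $\hat u(t,n)$ is an intermediate step in \cite{DLX}, and it underlies the reading of Theorem A given there as a Cauchy-Kovalevskaya theorem. It is easily recovered. Part (1) below shows that the solution in Theorem A is analytic in $x$. Part (2) improves the exponent $r/2$ of \cite{DLX} to $r$, as was done for the improved Boussinesq equation in \cite{WWZ}.

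\begin{prop}
\begin{enumerate}
\item The solution in Theorem A obeys
\[
|\hat u(t,n)|\le\frac p{p-1}\mathcal A^{\frac1{p-1}}\Big(\frac6\rho\Big)^\nu e^{-\frac\rho2|n|},\qquad0\le t\le\mathcal L_p.
\]
\item The solution in Theorem B obeys
\[
|\hat u(t,n)|\le e^{p^r/2}A^{\frac1{p-1}}(1+|n|)^{-r},\qquad0\le t\le\mathcal L_p'.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $a$ as in Section~\ref{s.AB}. It suffices to prove the bounds for the iterates $b=\Phi^k(0)$, which we do by induction.

(1) Let $w(n)=e^{\rho|n|/2}$. Then $\|w\,b^{*p}\|\le\|wb\|^p$, and $\sum w(n)|c(n)|\le a$ by \eqref{geo} with $\rho/2$ in place of $\rho$. So the computation \eqref{ball} shows that $\|wb\|\le R$ implies $\|w\,\Phi b\|\le R$.

(2) Put $\kappa=p^rR^{p-1}/2$ and $m(n)=A^{\frac1{p-1}}(1+|n|)^{-r}$, and suppose that $|b(t,n)|\le e^{\kappa t}m(n)$. If $n_1+\dots+n_p=n$, then $|n_j|\ge|n|/p$ for some $j$, and so $m(n_j)\le p^rm(n)$. Summing over the other $p-1$ indices and over $j$ gives $|b^{*p}(t,n)|\le p^{r+1}R^{p-1}e^{\kappa t}m(n)$. Hence
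\[
|\Phi b(t,n)|\le m(n)\Big(1+\kappa\int_0^te^{\kappa\tau}\dd\tau\Big)=e^{\kappa t}m(n).
\]
Finally, $\kappa t\le p^r/2$ because $tR^{p-1}\le1$.
\end{proof}

\subsection{The Threshold for $r$ Depends on $p$}

We show that no single $r$ makes Theorem B true for all $p$. The example is complex-valued, which the statement in \cite{DLX} allows. Blow-up of complex periodic solutions is familiar for other dispersive equations; see \cite{B87,BW01}.

\begin{prop}\label{p.blow}
Let $\omega_1=1$ and fix $r>4\nu+8$. For all sufficiently large $p$ there are data satisfying \eqref{pod} with $A=1$ that admit no classical solution on $[0,\mathcal L_p']$.
\end{prop}

\begin{proof}
Put $\delta=(6e\,\mathfrak b(\frac r2;\nu))^{-1}<1$, so that $6\delta<\mathcal L_p'$ for every $p$. We construct a traveling wave with complex speed that blows up at time $6\delta$. With $D=z\frac{\rm d}{{\rm d}z}$, consider
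\begin{align}\label{ode}
D^2\phi=-\ii(\phi-1)+\frac{1+\ii}p(\phi^p-1).
\end{align}
For $\phi=1+w$ this reads $(D^2-1)w=\frac{1+\ii}pN(w)$, where $N(w)=(1+w)^p-1-pw$. It determines recursively a power series $w=\sum_{m\ge1}w_mz^m$ with $w_1=1$. Since $|1+\ii|\le p(m^2-1)$ for $m\ge2$, this series is majorized by the analytic solution of $W=z+N(W)$, $W(0)=0$. So its radius of convergence $\varrho$ is positive.

The function $M(s)=\max_{|z|=e^s}|\phi(z)|$ is nondecreasing and at least $1$. Let $0<h\le1$ and $s+h<\log\varrho$. Cauchy's estimate for $\psi(\xi)=\phi(e^\xi)$ gives $|D^2\phi|\le2h^{-2}M(s+h)$ on $|z|=e^s$. Then \eqref{ode} gives
\[
M(s)^p\le5ph^{-2}M(s+h).
\]
Iterating with $h=\delta/2,\delta/4,\dots$, we obtain a bound of Keller-Osserman type:
\begin{align}\label{KO}
\log M(s)\le\eta_p:=\sum_{k\ge1}p^{-k}\log(5p\,4^k\delta^{-2})\qquad\text{if }s+\delta<\log\varrho.
\end{align}
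As $\phi$ is not constant, Liouville's theorem forces $\varrho<\infty$. Dilating $z$ preserves \eqref{ode} and \eqref{KO}, so we may give up the normalization $w_1=1$ and assume that $\varrho=e^{3\delta}$. Since $\eta_p\to0$ as $p\to\infty$, Parseval's identity on $|z|=e^\delta$ gives, for all large $p$,
\[
|w_m|\le(e^{2\eta_p}-1)^{1/2}e^{-\delta m}\le(1+m)^{-r},\qquad m\ge1.
\]

Choose $\alpha$ with $\alpha^{p-1}=\ii$, let $\sigma=(1+\ii)/2$, and set $u(t,x)=\alpha\phi(z)$ with $z=e^{\ii(x-\sigma t)}$. Then $u(0,\cdot)$ satisfies \eqref{pod} with $A=1$. Since $|z|=e^{t/2}$, the function $u$ is defined for $t<6\delta$. The left-hand side of \eqref{gbbm} equals
\[
\alpha\,\partial_x\Big(-\sigma D^2\phi+(1-\sigma)\phi+\frac\ii p\phi^p\Big),
\]
which vanishes by \eqref{ode}.

Suppose that these data had a classical solution on $[0,\mathcal L_p']$. By Section~\ref{s.uniq} it would equal $u$ for $t<6\delta$, so $\psi$ would be bounded on the strip $0\le\operatorname{Re}\xi<3\delta$. By \eqref{ode}, $\psi''$ is a polynomial in $\psi$. Thus $\psi''$ would be bounded there, and so would $\psi'$, by integration from the line $\operatorname{Re}\xi=0$. Cauchy's existence theorem for analytic ODEs would then continue $\psi$ to a disc of fixed radius about each point of the strip. Hence $\phi$ would have no singular point on its circle of convergence, which is impossible.
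\end{proof}

\end{document}
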